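\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{varA}{Theorem \ref{bound}}
\newtheorem*{varB}{Theorem \ref{formula}}
\newtheorem*{varC}{Theorem \ref{pairs}}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
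\title{Pencils and the higher-order degrees of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the higher-order degrees $\delta_n(C)$, $n\geq1$, of an arbitrary reduced affine plane curve $C$. Each is either zero or minus the Euler characteristic of a cyclic cover of the base of a pencil on the complement. For curves in general position at infinity, this replaces the bound of Leidy and Maxim, a sum over all singular points, by the sharp bound $\mu-1$, where $\mu$ is the Milnor number of one singular point. It also shows that the sequence $\delta_n(C)$ is non-increasing and takes at most one non-zero value for $n\geq 1$. For every $k\geq 1$ we construct a Zariski pair of affine curves that is distinguished by $\delta_k$ and by no earlier degree.
\end{abstract}

\maketitle

\section{Introduction}

Zariski discovered that the fundamental group of the complement of a plane curve depends on the position of the singular points, and Libgober \cite{Li} showed how to detect this by means of the Alexander polynomial. Leidy and Maxim \cite{LM} passed from abelian covers to solvable ones. Adapting constructions of Cochran \cite{C} and Harvey \cite{H}, they attached to a reduced curve $C\subset\C^2$ its \emph{higher-order degrees} $\delta_n(C)$, $n\geq0$. These are defined by the rational derived series $G_r^{(n)}$ of the group $G=\pi_1(\U)$, where $\U=\C^2-C$.

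Let $C$ have degree $d$ and $s$ irreducible components. The main theorem of \cite{LM} concerns curves in general position at infinity, that is, curves whose closure is transverse to the line at infinity. It states that
\begin{equation}\label{old}
\delta_n(C)\leq\sum_{k=1}^l\bigl(\mu(C,c_k)+2n_k\bigr)+2g+d-l .
\end{equation}
Here $c_1,\dots,c_l$ are the singular points, $\mu(C,c_k)$ and $n_k$ are their Milnor numbers and numbers of branches, and $g$ is the genus. The same paper proves $\delta_n(C)\leq d(d-2)$. Elduque and Maxim \cite{EM} extended the second bound to essential line arrangements and to curves with mild tangencies at infinity. Cogolludo-Agust\'in and Elduque \cite{CE} determined when $\delta_n$ vanishes for a transversal union of two curves, and when $\delta_0$ is infinite.

We show that one singular point suffices in (\ref{old}), and that the global terms can be dropped.

\begin{varA}
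Let $C$ be in general position at infinity, and let $(n,s)\neq(0,1)$. If $\delta_n(C)\neq0$, then $C$ has a singular point $c$ such that
$$\delta_n(C)\leq\mu(C,c)-1 .$$
Moreover, in this case $\delta_n(C)\leq s(d-2)$.
\end{varA}

Both bounds are attained. In the excluded case $\delta_0(C)$ is the degree of the classical Alexander polynomial, and both bounds can fail. Theorem \ref{vertex} gives a bound of the same kind for curves in arbitrary position at infinity.

These bounds come from an exact formula, which needs no hypothesis on $C$. By a \emph{pencil} we mean a surjective morphism $\phi:\U\to\Sigma$ onto a smooth curve, with connected generic fiber. Let $L_\phi\subset G$ consist of the classes of loops in a generic fiber that have linking number zero with $C$. The linking number also defines a cyclic branched cover $\Sigma_\phi\to\Sigma$ (Definition \ref{defe}), and we put $e(\phi)=-\chi(\Sigma_\phi)$.

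\begin{varB}[for $n\geq1$]
Let $C$ be any reduced affine plane curve. If no pencil has $e(\phi)>0$, then $\delta_n(C)=0$ for all $n\geq1$. If $\phi$ is any pencil with $e(\phi)>0$, then for all $n\geq1$
$$\delta_n(C)=\begin{cases}e(\phi)&\text{if }L_\phi\subset G_r^{(n+1)},\\0&\text{otherwise.}\end{cases}$$
\end{varB}

Leidy and Maxim asked how the higher-order degrees are related to the invariants of abelian covers \cite[\S6]{LM}. Corollary \ref{shape} answers this. For $n\geq1$, a non-zero $\delta_n(C)$ equals $\delta_0(C)$ if $C$ is reducible, and equals $\delta_0(C)-1$ or $\delta_0(C)-2$ if $C$ is irreducible. They also asked for Zariski pairs that are distinguished by some $\delta_k$ but by no earlier degree (\cite[\S5]{LM}, \cite[\S3]{LM2}).

\begin{varC}
For every $k\geq1$ there is a Zariski pair of affine curves $C,C'$ with $\delta_n(C)=\delta_n(C')$ for $n<k$ and $\delta_k(C)\neq\delta_k(C')$. For $k=1$ the curves can be taken in general position at infinity.
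\end{varC}

Our pencils come from Arapura's theorem \cite{A}, in the orbifold form of \cite{ACM}. For abelian covers this way of using it is well established. Dimca, Papadima and Suciu \cite{DPS} applied it to the multivariable Alexander polynomial, and Li and Liu \cite{LL} to $L^2$-type invariants. Pencils were related to the one-variable Alexander polynomial in \cite{CL}. To pass from abelian covers to all the covers in the derived tower we use a growth argument (Proposition \ref{key}). It is modeled on the vanishing of the first $L^2$-Betti number of a group with an infinite finitely generated normal subgroup of infinite index \cite{Ga}, but it does not require $L_\phi$ to be finitely generated.

\section{Higher-order degrees; orbifold groups}

This section fixes notation and collects the results that we quote.

\subsection{Higher-order degrees}
Let $C=\{f=0\}$ with $f$ reduced. We write $\bar C$ for the closure of $C$ in $\PP^2$ and $\ell_\infty$ for the line at infinity. The group $G/G'\cong\Z^s$ has as a basis the meridians $\gamma_i$ of the components $C_i$. The linking number $\psi=f_*:G\to\Z$ sends each $\gamma_i$ to $1$. We put $K=\ker\psi$.

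The rational derived series is defined by $G_r^{(0)}=G$ and by letting $G_r^{(n+1)}$ be the kernel of the map from $G_r^{(n)}$ to its abelianization modulo torsion. It is functorial, and here $G_r^{(1)}=G'$. Put
$$\Gamma_n=G/G_r^{(n+1)},\qquad\bar\Gamma_n=K/G_r^{(n+1)}.$$
These groups and their subgroups are poly-torsion-free-abelian, so their group rings are Ore domains. If $\Lambda$ is a normal subgroup of such a group $\Gamma$, then $\Z\Lambda-\{0\}$ is a right divisor set of $\Z\Gamma$, and localization at it is flat (see \cite{C,H}). Let $\K_n$ be the skew field of quotients of $\Z\bar\Gamma_n$, and let $R_n$ be the localization of $\Z\Gamma_n$ at $\Z\bar\Gamma_n-\{0\}$. As in \cite{LM}, we have the right $R_n$-module
$$\A_n(C)=H_1(\U;R_n)=\bigl(G_r^{(n+1)}\bigr)^{\ab}\otimes_{\Z\bar\Gamma_n}\K_n=H_1(K;\K_n),$$
and $\delta_n(C)=\rk_{\K_n}\A_n(C)$.

We have $\bar\Gamma_0\cong\Z^{s-1}$. If $s=1$, then $K=G'$, $\delta_0(C)=b_1(K)$ is the degree of the Alexander polynomial, and $\bar\Gamma_1\cong\Z^{\delta_0(C)}$. The Alexander polynomial is cyclotomic \cite{Li}, and the monodromy is semisimple (\cite{KK}, \cite[\S7.4]{EGHMW}). Together these give:

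\begin{thm}\label{semisimple}
If $C$ is irreducible, then $G/K\cong\Z$ acts on $H_1(K;\Q)$ through a finite group.
\end{thm}

\subsection{Orbifold groups}
Let $X$ be a smooth connected quasi-projective surface and $\phi:X\to\Sigma$ a pencil, that is, a surjective morphism onto a smooth curve with connected generic fiber. Give each point of $\Sigma$ the greatest common divisor of the multiplicities of the components of its fiber. This makes $\Sigma$ an orbifold, whose fundamental group we denote by $\pi_\phi$. Let $H_\phi\subset\pi_1(X)$ be the image of the fundamental group of a generic fiber. It is finitely generated, and there is an exact sequence \cite{CKO}
\begin{equation}\label{exact}
1\to H_\phi\to\pi_1(X)\to\pi_\phi\to1 .
\end{equation}

\begin{thm}[\cite{A}, {\cite[Theorem 1]{ACM}}]\label{arapura}
Let $T$ be an irreducible component of positive dimension of
$$V(X)=\{\xi\in\Hom(\pi_1(X),\C^*)\mid H^1(X;\C_\xi)\neq0\}.$$
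Then $T=\phi^*W$, where $\phi:X\to\Sigma$ is a pencil, $W$ is a connected component of $\Hom(\pi_\phi,\C^*)$, and $H^1(\pi_\phi;\C_\xi)\neq0$ for all $\xi\in W$. In particular $\dim T=b_1(\Sigma)$.
\end{thm}

The group $\pi$ of an orbifold curve with $\chi^{\orb}<0$ is a Fuchsian lattice. So it has trivial center and is not virtually abelian. If a subgroup of finite index in $\pi$ is generated by $r$ elements, then
\begin{equation}\label{rank}
-\chi^{\orb}\leq r-1 .
\end{equation}
Indeed, that subgroup contains a surface group of some finite index $j$, which is generated by $j(r-1)+1$ elements and so has Euler characteristic at least $-j(r-1)$.

\subsection{Primitive polynomials}
A polynomial is \emph{primitive} if its generic fiber is connected. It then has no multiple fibers. If $f$ is not primitive, then $f=p(g)$ with $g$ primitive and $\deg p\geq2$, and we call $f$ \emph{composite}. If $C$ is irreducible, or in general position at infinity, then $f$ is primitive.

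\begin{prop}\label{mono}
Let $f$ be primitive. Then $K$ is finitely generated and $\infty>\delta_0(C)\geq\delta_1(C)\geq\cdots$. If $\bar\Gamma_n\neq1$, then $\delta_n(C)\leq d(d-2)$. If $s=1$ and $\delta_0(C)>0$, then $\delta_1(C)<\delta_0(C)$.
\end{prop}

\begin{proof}
Apply (\ref{exact}) to $f:\U\to\C^*$. It shows that $K$ is a quotient of the fundamental group of a smooth connected affine plane curve of degree $d$. So $K$ has a presentation with $r\leq(d-1)^2$ generators. Let $\rho_n$ be the rank of its Fox matrix over $\K_n$. Then $\delta_n(C)=r-\rho_n-\epsilon_n$, where $\epsilon_n=1$ if $\bar\Gamma_n\neq1$ and $\epsilon_n=0$ otherwise.

It remains to see that $\rho_{n+1}\geq\rho_n$. We use Strebel's lemma \cite{St}, as Harvey does in \cite{Har}. It says that, for $\Lambda$ torsion-free abelian, a map of free $\Z\Lambda$-modules is injective if it becomes injective after applying $-\otimes_{\Z\Lambda}\Z$. Take $\Lambda=\ker(\bar\Gamma_{n+1}\to\bar\Gamma_n)$. Then columns of the Fox matrix that are independent over $\Z\bar\Gamma_n$ are also independent over $\Z\bar\Gamma_{n+1}$.
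\end{proof}

\section{A formula for the higher-order degrees}

\subsection{The invariants of a pencil}
Let $\phi:\U\to\Sigma$ be a pencil. Since $\U$ is rational, $\Sigma$ is an open subset of $\PP^1$.

\begin{defn}\label{defe}
Put $L_\phi=H_\phi\cap K$. Then $K/L_\phi$ is a normal subgroup of $\pi_\phi$ with quotient $\Z/\psi(H_\phi)$. Let $N_\phi\leq\infty$ be its index, and let $\Sigma_\phi$ be the Riemann surface underlying the corresponding orbifold cover of $\Sigma$. We put $e(\phi)=-\chi(\Sigma_\phi)$, with the convention that $e(\phi)=\infty$ if $b_1(\Sigma_\phi)=\infty$.
\end{defn}

If $N_\phi<\infty$, then
\begin{equation}\label{eorb}
e(\phi)\leq-\chi^{\orb}(\Sigma_\phi)=-N_\phi\,\chi^{\orb}(\Sigma).
\end{equation}
On a small loop around a puncture of a generic fiber, $\psi$ equals the order of $f$ at that puncture. Hence $N_\phi=\infty$ exactly when $f$ is constant on the generic fibers. Then $\phi$ is the primitive polynomial $g$ with $f=p(g)$, its base is $\C-p^{-1}(0)$, and $L_\phi=H_\phi$. In this case $e(\phi)=-1$ if $f$ is primitive, and $e(\phi)=\infty$ if $f$ is composite.

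\begin{lem}\label{surface}
Suppose that $L_\phi\subset G_r^{(n+1)}$. If $\bar\Gamma_n\neq1$, then
$$\rk_{\K_n}H_1(K/L_\phi;\K_n)=e(\phi)=\dim H^1(K/L_\phi;\C_\eta)$$
for every non-trivial character $\eta$ of $\bar\Gamma_n$. If $\bar\Gamma_n=1$, the rank on the left is $b_1(\Sigma_\phi)$.
\end{lem}

\begin{proof}
The group $\pi_1(\Sigma_\phi)$ is obtained from $K/L_\phi$ by killing the local groups of the cone points. These are finite, so they map trivially to $\bar\Gamma_n$, and killing them does not change $H_1$ or $H^1$ with the given coefficients. A non-trivial rank one coefficient system on $\Sigma_\phi$ has no homology or cohomology in degrees $0$ and $2$. The claim now follows from the Euler characteristic. (If $b_1(\Sigma_\phi)=\infty$, the group is free of infinite rank and all terms are infinite.)
\end{proof}

\begin{thm}\label{formula}
Let $C$ be any reduced affine plane curve.
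\begin{enumerate}
\item If no pencil has $e(\phi)>0$, then $\delta_n(C)=0$ for all $n\geq1$.
\item Let $\phi$ be any pencil with $e(\phi)>0$, and let $n\geq1$. Then $\delta_n(C)=e(\phi)$ if $L_\phi\subset G_r^{(n+1)}$, and $\delta_n(C)=0$ otherwise.
\item Suppose that $s\geq3$, or that $s=2$ and $C$ is in general position at infinity. Then $\delta_0(C)>0$ if and only if there is a pencil with $e(\phi)>0$ and $L_\phi\subset G'$. For any such pencil, $\delta_0(C)=e(\phi)$.
\end{enumerate}
\end{thm}

We record the consequences for the sequence $\delta_n(C)$ before turning to the proof.

\begin{cor}\label{shape}
For every reduced affine plane curve, the sequence $\delta_n(C)$ is non-increasing, and its non-zero terms with $n\geq1$ are all equal. Moreover:
\begin{enumerate}
\item if $C$ is reducible, then $\delta_n(C)\in\{0,\delta_0(C)\}$ for all $n$;
\item if $C$ is irreducible, then $\delta_n(C)\in\{0,\delta_0(C)-1,\delta_0(C)-2\}$ for all $n\geq1$;
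\item if $f=p(g)$ is composite, with $g$ primitive, then $\delta_n(C)=\infty$ when $H_g\subset G_r^{(n+1)}$, and $\delta_n(C)=0$ otherwise;
\item if $0<\delta_n(C)<\infty$ and $(n,s)\neq(0,1)$, then $\delta_n(C)\leq d(d-2)$.
\end{enumerate}
\end{cor}

Part (4) removes the hypotheses at infinity from the bounds of \cite{LM,EM}. For $n=0$, the curves with infinite degree were already described in \cite{CE}.

\subsection{Computing the degree from a pencil}

\begin{prop}\label{key}
Let $\phi$ be a pencil and $n\geq0$. Write $L=L_\phi$ and $J=G_r^{(n+1)}$. Assume that either
\begin{enumerate}
\item[(a)] $K/JL$ surjects onto $\Z^2$, or
\item[(b)] $L$ is finitely generated and $K/JL$ surjects onto $\Z$.
\end{enumerate}
Then $\delta_n(C)=e(\phi)$ if $L\subset J$, and $\delta_n(C)=0$ otherwise.
\end{prop}

\begin{proof}
Write $H=H_\phi$. Let $\bar L$ and $\bar H$ be the images of $L$ and $H$ in $\Gamma_n$, and let $\D\subset\K_n$ be the skew field of quotients of $\Z\bar L$. Let $M\subset\A_n(C)=J^{\ab}\otimes\K_n$ be the right $\D$-span of the image of $J\cap L=J\cap H$. Since $L$ is normal in $G$, the subspace $M$ is stable under $\Gamma_n$. We claim that $M=0$.

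First we observe that if $m\in M$ is non-zero and $g_1,\dots,g_k\in\bar\Gamma_n$ lie in distinct cosets of $\bar L$, then
\begin{equation}\label{indep}
mg_1,\dots,mg_k\ \text{ are linearly independent over }\D .
\end{equation}
Indeed, after clearing denominators, a relation reads $m\sum g_ia_i=0$ with $a_i\in\Z\bar L$ not all zero. The terms $g_ia_i$ have disjoint supports. So their sum is non-zero, hence invertible in $\K_n$, and $m=0$.

In case (b), $M$ is a quotient of $(J\cap L)^{\ab}\otimes_{\Z\bar L}\D=H_1(L;\D)$, which has finite dimension. Since $\bar\Gamma_n/\bar L=K/JL$ is infinite, (\ref{indep}) gives $M=0$.

In case (a) we may assume that $\psi(H)\neq0$, for otherwise $L=H$ and (b) holds. Then $\bar H=\bar L\rtimes\langle t\rangle$ with $t$ of infinite order. The localization of $\Z\bar H$ at $\Z\bar L-\{0\}$ is the skew Laurent polynomial ring $\D[t^{\pm1}]$, which is Noetherian. As $H$ is finitely generated,
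$$H_1(H;\D[t^{\pm1}])=(J\cap H)^{\ab}\otimes_{\Z\bar H}\D[t^{\pm1}]$$
is a finitely generated $\D[t^{\pm1}]$-module. So is its quotient $M$. Choose generators $m_1,\dots,m_r$ and put
$$M_j=\sum_{i=1}^r\ \sum_{|a|\leq j}m_it^a\,\D .$$
These subspaces exhaust $M$, and $\dim_\D M_j\leq r(2j+1)$.

Choose $g,h\in\bar\Gamma_n$ that map to a basis of $\Z^2$. Choose $c$ such that all $m_ig$ and $m_ih$ lie in $M_c$. Since $[K,H]\subset K\cap H=L$, we have $t^ag\in gt^a\bar L$, and likewise for $h$. Therefore
$$M_jg\subset M_{j+c},\qquad M_jh\subset M_{j+c}\qquad\text{for all }j .$$
Suppose that $m\in M_{j_0}$ is non-zero. The $(j+1)^2$ elements $mg^ah^b$ with $0\leq a,b\leq j$ lie in $M_{j_0+2cj}$, and they are independent by (\ref{indep}). This is impossible for large $j$. So $M=0$ in both cases.

It follows that
$$\A_n(C)=\bigl(J/(J\cap L)\bigr)^{\ab}\otimes_{\Z\bar\Gamma_n}\K_n .$$
Since $[J,L]\subset J\cap L$, the group $\bar L$ acts trivially on the first factor. If $L\not\subset J$, that factor is annihilated by $l-1$ for some $l\neq1$ in $\bar L$, and so $\A_n(C)=0$. If $L\subset J$, then $\A_n(C)=H_1(K/L;\K_n)$, which has rank $e(\phi)$ by Lemma \ref{surface}.
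\end{proof}

\subsection{Finding the pencil}

\begin{prop}\label{exist}
Let $f$ be primitive. Put $\nu=0$ if $s\geq2$, and $\nu=1$ if $s=1$. If $\delta_\nu(C)>0$, then there is a pencil $\phi$ on $\U$ with $0<e(\phi)<\infty$ and $L_\phi\subset G_r^{(\nu+1)}$.
\end{prop}

\begin{proof}
The group $\bar\Gamma_\nu$ is free abelian of some rank $b$. If $s\geq2$, then $b=s-1\geq1$, and we put $k=1$. If $s=1$, then $b=\delta_0(C)\geq2$ by Proposition \ref{mono}. In that case we use Theorem \ref{semisimple} to choose $k\geq1$ such that $\tilde G=\psi^{-1}(k\Z)$ acts trivially on $\bar\Gamma_1$. In both cases let $\tilde\U=\{z^k=f\neq0\}$ be the cover of $\U$ with group $\tilde G=\psi^{-1}(k\Z)$. Then
$$\Lambda=\tilde G/G_r^{(\nu+1)}\cong\bar\Gamma_\nu\times\Z$$
is $H_1(\tilde\U;\Z)$ modulo torsion. So $\Hom(\Lambda,\C^*)$ is the identity component of the character group of $\tilde G$.

Let $\eta$ be a non-trivial character of $\bar\Gamma_\nu$. Specializing a Fox matrix of $K$ cannot raise its rank, so
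$$0<\delta_\nu(C)\leq\dim H^1(K;\C_\eta)<\infty .$$
Let $\xi$ be an extension of $\eta$ to $\Lambda$. Since $H^0(K;\C_\eta)=0$, the space $H^1(\tilde G;\C_\xi)$ consists of the invariants of $\tilde G/K\cong\Z$ in $H^1(K;\C_\eta)$. Changing the extension multiplies the action of a generator by an arbitrary non-zero scalar. Hence the extensions of $\eta$ that lie in $V(\tilde\U)$ form a finite non-empty set. It follows that $V(\tilde\U)$ has a component $T\subset\Hom(\Lambda,\C^*)$ of dimension $b$ that dominates $\Hom(\bar\Gamma_\nu,\C^*)$.

Theorem \ref{arapura} gives a pencil $\tilde\phi:\tilde\U\to\tilde\Sigma$ with $T=\tilde\phi^*W$ and $b_1(\tilde\Sigma)=b$. Put $L=H_{\tilde\phi}\cap K$. The characters in $T$ are trivial on $L$, and their restrictions to $K$ are dense among the characters of $\bar\Gamma_\nu$. Thus $L\subset G_r^{(\nu+1)}$. By (\ref{exact}), the image of $H_{\tilde\phi}$ in $\Lambda$ has rank $(b+1)-b=1$. As $L$ maps trivially to $\Lambda$, we get $\psi(H_{\tilde\phi})\neq0$. So $K/L$ has finite index in $\pi_{\tilde\phi}$, and restriction of cohomology classes to $K/L$ is injective. Taking $\xi\in T$ with $\eta=\xi|_K\neq1$, we obtain
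\begin{equation}\label{nonzero}
H^1(K/L;\C_\eta)\neq0 .
\end{equation}

If $s\geq2$, put $\phi=\tilde\phi$. If $s=1$, we must descend $\tilde\phi$ to $\U$. Let $\tau$ generate the deck group, and let $\tilde F$ be a generic fiber of $\tilde\phi$. The image of $H_1(\tau\tilde F;\Q)$ in $H_1(\tilde\U;\Q)$ has dimension one. If $\tilde\phi$ were non-constant on $\tau\tilde F$, this image would surject onto $H_1(\tilde\Sigma;\Q)$, which has dimension $b\geq2$. So $\tau$ permutes the generic fibers and acts on $\tilde\Sigma$. We obtain a pencil $\phi:\U\to\tilde\Sigma/\langle\tau\rangle$. The curve $\tilde F$ is a connected component of the preimage of a generic fiber of $\phi$. Hence $H_{\tilde\phi}=H_\phi\cap\tilde G$.

In both cases $L_\phi=L$ and $N_\phi<\infty$. Lemma \ref{surface} and (\ref{nonzero}) give $e(\phi)>0$.
\end{proof}

\begin{remark}\label{central}
Let $C$ be in general position at infinity, and let $e(\phi)>0$. Since $f$ is primitive, $N_\phi<\infty$, so $\chi^{\orb}(\Sigma)<0$ by (\ref{eorb}). The meridian $\gamma_\infty$ of $\ell_\infty$ is central in $G$ (see \cite[\S6]{LM}), and $\psi(\gamma_\infty)=-d$. As $\pi_\phi$ has trivial center, $\gamma_\infty\in H_\phi$. Therefore $N_\phi$ divides $d$. Also $L_\phi\times\langle\gamma_\infty\rangle$ has finite index in $H_\phi$, so $L_\phi$ is finitely generated.
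\end{remark}

\begin{proof}[Proof of Theorem \ref{formula} and Corollary \ref{shape}]
Suppose first that $f=p(g)$ is composite, and consider the pencil $g$. The group $L_g=H_g$ is finitely generated. For every $n\geq0$, the group $K/G_r^{(n+1)}L_g$ surjects onto the image of $K$ in $H_1(\C-p^{-1}(0);\Z)$, which has rank $\deg p-1\geq1$. So Proposition \ref{key}(b) applies and proves part (3) of the corollary.

We now prove the theorem. For (1), let $\delta_n(C)>0$ with $n\geq1$. If $f$ is composite, then $e(g)=\infty$. If $f$ is primitive, then $\delta_\nu(C)>0$ by Proposition \ref{mono}, and Proposition \ref{exist} gives a pencil with $e(\phi)>0$. The same argument proves the ``only if'' part of (3).

For (2), the case $N_\phi=\infty$ was treated above. Otherwise $H_1(\Sigma_\phi;\Z)$ is free abelian of finite rank at least $2$. The surjection $K\to H_1(\Sigma_\phi;\Z)$ kills $L_\phi$. It also kills $G_r^{(2)}$, because $G_r^{(1)}\subset K$. So Proposition \ref{key}(a) applies for all $n\geq1$.

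For the rest of (3), let $e(\phi)>0$ and $L_\phi\subset G'$. Then $K/G'L_\phi\cong\Z^{s-1}$. If $s\geq3$, apply Proposition \ref{key}(a). If $s=2$, apply Proposition \ref{key}(b) and Remark \ref{central}.

In the corollary, monotonicity and part (4) follow from part (3) and Proposition \ref{mono}. The equality of the non-zero terms follows from parts (1) and (2) of the theorem. Finally, let $\delta_n(C)>0$ with $n\geq1$, so that $\delta_n(C)=e(\phi)$ with $L_\phi\subset G_r^{(2)}$. The image of $L_\phi$ in $G'/G''$ is then a torsion group, and so $\A_0(C)=H_1(K/L_\phi;\K_0)$. By Lemma \ref{surface}, $\delta_0(C)=e(\phi)$ if $s\geq2$. If $s=1$, then $\delta_0(C)=b_1(\Sigma_\phi)$, which is $e(\phi)+1$ or $e(\phi)+2$.
\end{proof}

\section{Sharp upper bounds on the higher-order degrees}

In this section we bound $e(\phi)$ by local data. Theorem \ref{bound} treats curves in general position at infinity, and Theorem \ref{vertex} treats arbitrary curves.

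\begin{thm}\label{bound}
Let $C$ be in general position at infinity, and let $(n,s)\neq(0,1)$. If $\delta_n(C)\neq0$, then $C$ has a singular point $c$ such that $\delta_n(C)\leq\mu(C,c)-1$. Moreover, in this case $\delta_n(C)\leq s(d-2)$.
\end{thm}

The proof also gives the equations of the reducible curves with a non-zero degree. We write $f^h$ for the homogenization of $f$.

\begin{cor}\label{equation}
Let $C$ be reducible and in general position at infinity, with $\delta_0(C)\neq0$. Then $f^h=h(P,Q)$, where $P,Q$ are coprime homogeneous polynomials, $h(u,v)$ is a reduced weighted homogeneous polynomial with $s$ irreducible factors, and $\delta_0(C)=\mu(h)-1$.
\end{cor}

For an arbitrary curve, let $X\supset\U$ be any smooth projective surface such that $D=X-\U$ is a simple normal crossing divisor. For a component $E$ of $D$, let $m_E$ be the order of $f$ along $E$, and let $E^\circ$ be the complement in $E$ of the other components.

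\begin{thm}\label{vertex}
Let $C$ be any reduced curve, and assume that $n\geq1$ or $s\geq3$. If $0<\delta_n(C)<\infty$, then $D$ has components $E_+$ and $E_-$ with $m_{E_+}>0>m_{E_-}$ such that
$$\delta_n(C)\leq-|m_E|\,\chi(E^\circ)\qquad\text{for }E=E_+\text{ and for }E=E_- .$$
\end{thm}

\begin{remark}
By A'Campo's formula, $\mu(C,c)-1$ is the sum of the numbers $-m_E\chi(E^\circ)$ over the exceptional curves above $c$. Theorem \ref{vertex} uses just one such term. For $C$ in general position at infinity, the term of $E=\ell_\infty$ is $d(d-2)$.
\end{remark}

Both theorems rest on the following lemma. Let $T_E\subset\U$ be the boundary circle bundle of a small tubular neighborhood of $E^\circ$. Its fiber is the meridian $\gamma_E$, and $\psi(\gamma_E)=m_E$.

\begin{lem}\label{horizontal}
Let $\phi$ be a pencil with $0<e(\phi)<\infty$.
\begin{enumerate}
\item Suppose that $\phi$ extends to a morphism $X\to\PP^1$ that is non-constant on $E$. Then $\gamma_E\in H_\phi$, and the image of $\pi_1(T_E)$ in $\pi_\phi$ has finite index.
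\item Let $Y\supset\U$ be a smooth projective surface, $c$ a base point of $\phi:Y\dashrightarrow\PP^1$, and $B$ a small ball about $c$. Then the image of $\pi_1(B\cap\U)$ in $\pi_\phi$ has finite index. In particular, $Y-\U$ is singular at $c$ and does not have normal crossings there.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A generic fiber meets $E^\circ$ transversally, so $\gamma_E$ is conjugate to a loop in that fiber. Choose a finite set $S\subset\PP^1$ that contains the punctures and cone points of $\Sigma$ and the image of $E-E^\circ$, and such that $E$ is unramified over $\PP^1-S$. The loops in $E-\phi^{-1}(S)$ map onto a subgroup of finite index in $\pi_1(\PP^1-S)$, which surjects onto $\pi_\phi$. These loops can be pushed off into $T_E$ without changing the homotopy classes of their images.

(2) Blow up $Y$ outside $\U$ until (1) applies. The map $\phi$ is non-constant on some exceptional curve $E$ above $c$, and we can take $T_E\subset B\cap\U$. For the last assertion, the local group at a smooth or normal crossing point is abelian, while $\pi_\phi$ is not virtually abelian.
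\end{proof}

\begin{proof}[Proof of Theorem \ref{vertex}]
By Theorem \ref{formula}, $\delta_n(C)=e(\phi)$ for a pencil with $N_\phi<\infty$. By Lemma \ref{horizontal}(2), $\phi$ extends to a morphism on $X$. The function $f$ is non-constant on a generic fiber, so it has a zero and a pole on its closure. These lie on components $E_+$ and $E_-$ of $D$ on which $\phi$ is non-constant.

Let $E$ be either of them. Since $\gamma_E\in H_\phi$, the number $N_\phi$ divides $m_E$. Also, the map $\pi_1(T_E)\to\pi_\phi$ factors through $\pi_1(E^\circ)$, and its image has finite index. The divisor $D$ is connected because $\U$ is affine, so $E^\circ$ is not compact and $\pi_1(E^\circ)$ is free of rank $1-\chi(E^\circ)$. By (\ref{rank}), $-\chi^{\orb}(\Sigma)\leq-\chi(E^\circ)$. Now apply (\ref{eorb}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} and Corollary \ref{equation}]
By Theorem \ref{formula}, $\delta_n(C)=e(\phi)$ for a pencil with $L_\phi\subset G'$. By Remark \ref{central}, $N=N_\phi$ divides $d$. The rational map $\phi:\PP^2\dashrightarrow\PP^1$ has a base point, since every morphism $\PP^2\to\PP^1$ is constant. By Lemma \ref{horizontal}(2), every base point is a singular point of $C$ in $\C^2$.

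Let $c$ be a base point and $G_c=\pi_1(B-C)$ its local group. By the Milnor fibration, the kernel $K_c$ of $\psi$ on $G_c$ is free of rank $\mu(C,c)$. Let $E$ be an exceptional curve above $c$ on which $\phi$ is non-constant. Then $\gamma_E\in G_c$ maps trivially to $\pi_\phi$, and $\psi(\gamma_E)=m_E>0$. So $K_c\langle\gamma_E\rangle$ has finite index in $G_c$, and the image of $K_c$ has finite index in $\pi_\phi$. This image lies in $K/L_\phi$. By (\ref{eorb}) and (\ref{rank}),
$$e(\phi)\leq-\chi^{\orb}(\Sigma_\phi)\leq\mu(C,c)-1 .$$

For the second bound we regard $\phi$ as a linear system on $\PP^2$ and make three observations.

First, $\ell_\infty$ is not contained in a member, since it contains no base point.

Second, every $C_i$ is contained in a member. Otherwise $\gamma_i\in H_\phi$ by Lemma \ref{horizontal}(1). Since $L_\phi\subset G'$, the image of $H_\phi$ in $G/G'$ has rank one. It contains $\gamma_\infty=-\sum_j(\deg C_j)\gamma_j$, so we would have $s=1$. But then $\gamma_1$ normally generates $G$, and $\pi_\phi$ would be trivial.

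Third, at most two members are multiple, and their multiplicities are coprime. This follows from (\ref{exact}), because the complement of the base points in $\PP^2$ is simply connected.

Suppose that $s=1$. Then $\Sigma$ has at most three special points, of which at most one is a puncture and the others are cone points. The cover $\Sigma_\phi\to\Sigma$ has degree $N$ and is unramified away from the special points. Hence $\chi(\Sigma_\phi)\geq-N+2$, and $e(\phi)\leq d-2$.

Suppose that $s\geq2$. Since the image of $H_\phi$ in $G/G'$ has rank one, $b_1(\Sigma)=s-1$, and so $\Sigma$ has $s$ punctures. The corresponding members are supported on $\bar C$. Thus each of them is a multiple of a single component. Choose the coordinate on $\PP^1$ so that the multiple members lie above $0$ and $\infty$, and let $p,q\geq1$ be the multiplicities of the members above these two points. Then $\phi=[P^p:Q^q]$ and, up to a constant, $f^h=h(P,Q)$ with
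$$h(u,v)=u^av^b\prod_{i=1}^r(u^p-c_iv^q),\qquad a,b\in\{0,1\},\quad a+b+r=s .$$

Compare $\phi$ with the pencil $\phi_h=[u^p:v^q]$ on $\C^2-\{h=0\}$. The two pencils have the same base orbifold, and corresponding meridians have the same images in $\pi_\phi^{\ab}$. These data determine the cyclic cover of Definition \ref{defe}. So $N=N_{\phi_h}$ and $\Sigma_\phi=\Sigma_{\phi_h}$. Now $\phi_h$ is the quotient by the $\C^*$-action with weights $(q,p)$. Therefore $N$ is the weighted degree $aq+bp+rpq$ of $h$, and $\Sigma_{\phi_h}$ is the Milnor fiber $\{h=1\}$. Since $N\leq spq$, we conclude that
$$e(\phi)=\mu(h)-1=\frac{N}{pq}\,(N-p-q)\leq s(d-2).\qedhere$$
\end{proof}

\section{Examples}

We first discuss the sharpness of Theorem \ref{bound}, and then construct the Zariski pairs.

\begin{example}[Equality]
For $d\geq3$ concurrent lines, $\delta_n=d(d-2)$ for all $n$ (see \cite{LM,EM}). So both bounds in Theorem \ref{bound} are equalities.

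For coprime $p,q\geq2$, Oka's curve $C_{p,q}$ is irreducible of degree $d=pq$. It has $pq$ singular points, each with Milnor number $\mu=(p-1)(q-1)$. For $n\geq1$ one has $\delta_n=pq-p-q$ by \cite[\S5]{LM}. Thus $\delta_n=\mu-1$, whereas the right side of (\ref{old}) exceeds $pq(\mu+1)$. For these curves the ratio of $\delta_n$ to $d-2$ tends to $1$ as $p,q\to\infty$.
\end{example}

\begin{example}[Cuspidal curves]
Let $C$ be irreducible and in general position at infinity, with only nodes and cusps. Then $\delta_n(C)\leq1$ for $n\geq1$, whatever the degree and the number of cusps. The Alexander polynomial is a power of $t^2-t+1$ \cite{Li}. By Corollary \ref{shape}(2), $\delta_n(C)=0$ for all $n\geq1$ unless the exponent is exactly $1$.

For the sextic with nine cusps the exponent is $3$ (see \cite{O}). So its sequence of degrees is $6,0,0,\dots$. In particular, both bounds in Theorem \ref{bound} fail for $(n,s)=(0,1)$.
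\end{example}

We call two affine curves a \emph{Zariski pair} if the projective curves $\bar C\cup\ell_\infty$, with $\ell_\infty$ marked, have the same combinatorial type but are not related by a homeomorphism of $\PP^2$. Such a homeomorphism would preserve the orientations of all the components or reverse them all. So it would preserve $\psi$ up to sign, and hence every $\delta_n$.

\begin{thm}\label{pairs}
For every $k\geq1$ there is a Zariski pair of affine curves $C,C'$ with $\delta_n(C)=\delta_n(C')$ for $n<k$ and $\delta_k(C)\neq\delta_k(C')$. For $k=1$ the curves can be taken in general position at infinity.
\end{thm}

The next two examples prove this theorem. The first uses the device of adding generic fibers of a pencil, for which see \cite{CE2}.

\begin{example}[$k=1$, general position]
Let $C_1=\{f_1=0\}$ be one of Zariski's sextics with six cusps, in general position at infinity, and let $\U_1$ be its complement. The group $G_1=\pi_1(\U_1)$ is the braid group $B_3$ when the cusps lie on a conic, and is $\Z$ for the other family (see \cite[\S5]{LM}).

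Let $g$ be a generic polynomial of degree $6$, and consider the pencil $\phi_1=g/f_1:\U_1\to\C$. All members are smooth at the $36$ base points, so none is multiple. By (\ref{exact}), $H_{\phi_1}=G_1$. Choose an open disc $\Delta\subset\C$ such that $\phi_1$ is a locally trivial fibration outside a smaller disc. Then $\phi_1^{-1}(\Delta)\subset\U_1$ is a homotopy equivalence. For generic $c_1,c_2\notin\Delta$, put
$$C=\{f_1(g-c_1f_1)(g-c_2f_1)=0\}.$$
For either choice of $C_1$, this curve is in general position at infinity and consists of three sextics, with six cusps and $36$ ordinary triple points.

Let $\phi:\U\to\C-\{c_1,c_2\}$ be the restriction of $\phi_1$. The image of $H_\phi$ in $G/G'=\Z^3$ is the kernel of $\phi_*$, which is generated by $(1,1,1)$. So $L_\phi\subset G'$, $N_\phi=3$ and $e(\phi)=3$. Theorem \ref{formula}(3) gives $\delta_0(C)=3$ in both cases.

Since $\phi_1^{-1}(\Delta)\subset\U$, the map $G\to G_1$ restricts to an isomorphism $H_\phi\cong G_1$. As $G_1^{\ab}\cong\Z$, this isomorphism identifies $L_\phi$ with $G_1'$. If $G_1=\Z$, then $L_\phi=1$, and the sequence of degrees is $3,3,3,\dots$. If $G_1=B_3$, then $G_1'\not\subset(G_1)_r^{(2)}$, so $L_\phi\not\subset G_r^{(2)}$, and the sequence is $3,0,0,\dots$.
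\end{example}

\begin{example}[Arbitrary $k$]\label{allk}
Let $\sigma_1,\dots,\sigma_r$ be non-trivial permutations of $m$ letters that have product $1$ and generate a transitive group $A$. Let $x:Z\to\PP^1$ be the cover with this monodromy about points $b_1,\dots,b_r\in\C$. It is unramified above $\infty$. Fix an integer $\ell$ that is large in terms of $m$ and the genus of $Z$. By Riemann--Roch, the functions in $V=H^0(Z,\ell\,x^*\infty)$ realize arbitrary jets along any effective divisor of degree at most $2m$.

\emph{The curve.} For $v\in V$, let $C_0\subset\C^2$ be the image of $Z-x^{-1}(\infty)$ under $(x,v)$. A dimension count shows that for generic $v$ the following hold. The map is an immersion, and $C_0$ has only nodes. No node lies on a line $x=b_j$. At infinity, $C_0$ has $m$ branches $y\sim a_ix^\ell$, with the $a_i$ distinct and non-zero. Put
$$C=C_0\cup\{x=b_1\}\cup\dots\cup\{x=b_r\}.$$
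The contact orders of $C_0$ with the line $x=b_j$ are the cycle lengths of $\sigma_j$. They determine the number of nodes, since the discriminant of $C_0$ with respect to $y$ has degree $\ell m(m-1)$. The singularity at infinity depends only on $m$, $\ell$ and $r$. So the combinatorial type of $\bar C\cup\ell_\infty$ depends only on $\ell$ and on the cycle types of the $\sigma_j$.

We choose $v$ as follows. Fix $x_0\notin\{b_1,\dots,b_r\}$. Let $v_0\in V$ vanish at the $m$ points above $x_0$, with distinct derivatives $\alpha_i$. Let $v_1\in V$ be generic, with values $\beta_i$ at these points. For small $\epsilon\neq0$, the function $v=v_0+\epsilon v_1$ has the generic properties listed above. In the coordinates $x=x_0+\epsilon X$, $y=\epsilon Y$, the sheets of $C_0$ are
$$Y=\alpha_iX+\beta_i+O(\epsilon),$$
uniformly on any fixed disc $|X|\leq R$. For $R$ large and $\epsilon$ small, the part of $\U$ above this disc is therefore homotopy equivalent to the complement of $m$ generic lines. Its fundamental group is abelian.

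\emph{Its degrees.} Consider the pencil $\phi=x:\U\to\C-\{b_1,\dots,b_r\}$, for which $\pi_\phi$ is the free group $F_r$. By our choice of $v$, the group $H_\phi$ is abelian. It is generated by the meridians of the $m$ sheets. These meridians are independent: on a finite cover of the base the sheets become graphs $y=y_i$, and the winding numbers of the functions $y-y_i$ are dual to the meridians. Hence
$$G\cong\Z^m\rtimes F_r,$$
where $F_r$ permutes the coordinates through $A$. The subgroup $L_\phi\subset\Z^m$ consists of the vectors with coordinate sum zero. We have $N_\phi=1$, $e(\phi)=r-1>0$ and $s=r+1\geq3$.

Suppose that the $n$-th derived subgroup $A^{(n)}$ is transitive. We show by induction on $n$ that $L_\phi\subset G_r^{(n+1)}$. We may assume that $L_\phi\subset G_r^{(n)}$. The group $G_r^{(n)}$ acts on $\Z^m$ through a finite transitive group, so $L_\phi\otimes\Q$ has no coinvariants. Thus $[L_\phi,G_r^{(n)}]$ has finite index in $L_\phi$, which gives the claim.

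Suppose instead that $A^{(n)}=1$. Then $G$ maps onto $\Z^m\rtimes F_r/F_r^{(n)}$. This group has a normal series with $n+1$ torsion-free abelian quotients. So the map kills $G_r^{(n+1)}$, but it does not kill $L_\phi$. Theorem \ref{formula} now gives
\begin{equation}\label{two}
\delta_n(C)=r-1\ \text{ if }A^{(n)}\text{ is transitive},\qquad\delta_n(C)=0\ \text{ if }A^{(n)}=1 .
\end{equation}

\emph{The pair.} We need a permutation group $A$ on $m\geq5$ letters with $A^{(k-1)}$ transitive and $A^{(k)}=1$. For $k=1$, take $\Z/5$. For $k\geq2$, take a finite $2$-group $A_0$ of derived length $k-1$, and put $A_1=A_0^{(k-2)}\neq1$. Let $W=[\mathbb F_5A_0,A_1]$ be the sum of the simple submodules of the regular representation on which $A_1$ acts non-trivially. Then $W\neq0$ and $[W,A_1]=W$. Let $A$ be the group of affine transformations of $W$ generated by $A_0$ and the translations. Then $A^{(k-1)}$ is the group of translations, as required.

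Choose non-trivial generators $\tau_1,\dots,\tau_u$ of $A$, and consider the tuple
$$(\tau_1,\tau_1^{-1},\dots,\tau_u,\tau_u^{-1}).$$
Extend it in two ways. For $C$, append $m!$ copies of $(\tau_1,\tau_1^{-1})$. For $C'$, append the $m!$ pairs $(\rho\tau_1\rho^{-1},\rho\tau_1^{-1}\rho^{-1})$, where $\rho$ runs over the symmetric group. The two tuples have the same length $r$ and the same cycle types. So, using the same $\ell$, we get curves $C$ and $C'$ of the same combinatorial type. The first tuple generates $A$. The second generates a group containing the alternating group, so all its derived subgroups are transitive. By (\ref{two}), $\delta_n(C')=r-1$ for all $n$, while $\delta_n(C)=r-1$ for $n<k$ and $\delta_n(C)=0$ for $n\geq k$.
\end{example}

\section{Concluding Remarks}

Corollary \ref{shape} restricts the groups of affine plane curve complements, with no assumption at infinity. For knot groups the higher-order degrees are non-decreasing from $n=1$ on \cite{C,Har}. For curves they are non-increasing, and after $\delta_1$ the only possible change is a single drop to zero. Example \ref{allk} shows that this drop can occur at any level.

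Two cases with $n=0$ lie outside Theorem \ref{formula}: irreducible curves, and curves with two components that are not in general position at infinity. There $\delta_0$ is the degree of a classical Alexander polynomial \cite{EM}, and we give no formula for it.

The curves of Example \ref{allk} are not in general position at infinity. We have not been able to decide whether, for $k\geq2$, there are Zariski pairs in general position at infinity that are first distinguished by $\delta_k$. By Corollary \ref{equation}, the two curves of a reducible pair of this kind would both have equations of the form $h(P,Q)=0$.

\end{document}
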